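\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\filt}{\mathcal F}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\newtheorem*{Ex*}{Example}

\begin{document}

\title[Annular Khovanov homology and right-veering braids]
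{Annular Khovanov homology, right-veering braids, and effective transverse invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hubbard and Saltz's annular refinement $\kappa$ of the transverse
element in Khovanov homology detects right-veering: an $n$-braid $\beta$ is
right-veering if and only if $\kappa(\beta^{(n-1)^2})>2$. The main step is that
$\kappa>2$ whenever the fractional Dehn twist coefficient exceeds $n-2$, a bound
which is sharp for odd $n$. It follows that $\kappa$ determines the fractional
Dehn twist coefficient. We also show that a reduced version of $\kappa$ detects
negativity in Dehornoy's sense. Minimizing over braid representatives, we obtain
from the annular filtration two effective invariants of transverse knots.
\end{abstract}

\maketitle

\section{Introduction}

Transverse links in the standard contact $S^3$ can be studied through closed
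braids, and Khovanov homology is well suited to this point of view. For a braid
$\beta\in B_n$, Plamenevskaya \cite{P1} found a cycle $\psi(\beta)$ in the
Khovanov complex $\CKh(\bar\beta)$ whose class is an invariant of the transverse
closure $\bar\beta$. A transverse invariant is \emph{effective} if it separates
two transverse knots with the same smooth type and self-linking number. Whether
$\psi$ is effective is a long-standing question. To our knowledge, none of its
refinements in the literature has been shown to be effective either.

One such refinement is due to Hubbard and Saltz. The braid axis gives a
filtration $\filt_{-n}\subset\filt_{2-n}\subset\cdots\subset\filt_n$ of
$\CKh(\bar\beta)$, whose first term is spanned by $\psi(\beta)$.

\begin{Def*}\cite{HS}
Set $\kappa(\beta)=n+\min\{i:[\psi(\beta)]=0\in H(\filt_i)\}$, where the minimum
of the empty set is $\infty$.
\end{Def*}

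They proved that $\kappa\in\{2,4,\dots,\infty\}$ is a conjugacy invariant and
that $\kappa(\beta)=2$ if $\beta$ is not right-veering. Their aim was to extract
an effective transverse invariant from the filtration, but $\kappa$ can change
under positive stabilization. One can force invariance by minimizing over all
braid representatives. To use such a minimum, one needs to know what a small
value of $\kappa$ says about a braid. Our first theorem gives an answer.

\begin{Thm}\label{thm:rv}
Let $\beta\in B_n$ with $n\geq2$, and let $m\geq(n-1)^2$. Then $\beta$ is
right-veering if and only if $\kappa(\beta^m)>2$.
\end{Thm}

Thus a condition on infinitely many arcs in the punctured disk is equivalent to
a single linear algebra problem in the two lowest levels of a Khovanov complex.
The theorem rests on an estimate for the fractional Dehn twist coefficient
$\omega$.

\begin{Thm}\label{thm:twist}
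If $\beta\in B_n$ and $\omega(\beta)>n-2$, then $\kappa(\beta)>2$.
\end{Thm}

\begin{Prop}\label{prop:sharp}
Let $n\geq3$. Put $k=n-2$ if $n$ is odd and $k=n-3$ if $n$ is even. There is a
right-veering $n$-braid with $\omega=k$ and $\kappa=2$.
\end{Prop}

So Theorem \ref{thm:twist} is sharp for odd $n$, and the power in Theorem
\ref{thm:rv} cannot be omitted. The estimate also lets us recover $\omega$. Write
$\Delta^2$ for the full twist.

\begin{Cor}\label{cor:fdtc}
Let $\nu(\beta)=\max\{j\in\mathbb Z:\kappa(\Delta^{-2j}\beta)>2\}$. Then
\[ \nu(\beta)\leq\omega(\beta)\leq\nu(\beta)+n-1. \]
Hence $\omega(\beta)=\lim_m\nu(\beta^m)/m$, and $\omega(\beta)$ is determined by
$n$ and $\nu(\beta^{n^3})$.
\end{Cor}

Hubbard and Saltz also defined a version $\uk_p$ of $\kappa$ in the reduced
quotient complex, and hoped that the reduced theory would carry non-classical
transverse information. It does. Number the strands from the axis outward, and
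let $\uk(\beta)$ be their invariant with the basepoint at the start of the
innermost strand.

\begin{Thm}\label{thm:dehornoy}
We have $\uk(\beta)=2$ if and only if $\beta$ can be written as a word containing
$\sigma_1^{-1}$ but not $\sigma_1$.
\end{Thm}

\begin{Def}
Let $\ok(\beta)=\sup_{m\geq1}\kappa(\beta^m)$. For a transverse link $T$, let
$\ok_{\min}(T)$ and $\uk_{\min}(T)$ be the minima of $\ok(\beta)$ and
$\uk(\beta)$ over all braids $\beta$ representing $T$.
\end{Def}

\begin{Thm}\label{thm:effective}
Each of $\ok_{\min}(T)$ and $\uk_{\min}(T)$ equals $2$ if and only if $T$ has a
braid representative which is not right-veering. Both are effective transverse
invariants. They separate transverse knots with equal classical invariants in
infinitely many knot types, including $m(10_{145})$, $m(10_{161})$ and
$12n_{591}$.
\end{Thm}

There are limits to this result. We do not decide whether $\psi$ itself is
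effective, nor whether the minimum of $\kappa$, taken without powers, is
effective. Our invariants are defined from the filtered Khovanov complex alone,
but they are minima over infinite sets and we give no algorithm to compute them.
The lower bounds in the examples combine our detection theorems with known
computations in knot Floer homology.

Theorem \ref{thm:rv} is a Khovanov counterpart of the theorem of Baldwin, Ni and
Sivek \cite{BNS} that knot Floer homology detects right-veering monodromy. Our
method is different from theirs. On the Khovanov side, sufficient conditions for
right-veering were found by Baldwin and Grigsby \cite{BG}, Hubbard and Saltz
\cite{HS}, and Grigsby, Licata and Wehrli \cite{GLW}. In the converse direction,
Hubbard and Lee \cite{HL} proved that $\omega>1$ implies $[\psi]\neq0$ for
$3$-braids, which contains the case $n=3$ of Theorem \ref{thm:twist}; see also
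\cite{Mar}. For general $n$, Binns and Hubbard \cite{BH} recently bounded
$|\omega|$ in terms of the rank of annular Khovanov homology. A formula for
$\omega$ in terms of the Floer-theoretic invariant $\Upsilon$ is due to Feller
and Hubbard \cite{FH}.

Several ideas in the proofs are borrowed. The use of Dehornoy's theorem to reduce
to one family of braids comes from Plamenevskaya's work on the knot Floer
invariant $\hat\theta$ \cite{P2}. The description of the second filtration level
by Khovanov--Seidel bimodules follows Auroux, Grigsby and Wehrli \cite{AGW}. The
link between the full twist and periodicity of the zigzag algebra appears in
\cite{RZ,Gr}, and braid orderings are discussed in terms of the Khovanov--Seidel
category in \cite{Q}. The new point is to express $\kappa>2$ as a lifting problem
for bimodules and to locate its obstruction in the Hochschild cohomology of a
smaller zigzag algebra.

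\section{Preliminaries}\label{sec:prelim}

We work over $\F=\mathbb Z/2$, as in \cite{HS}. The generators of
$\CKh(\bar\beta)$ are the complete resolutions of the closed braid diagram, with
each circle labeled $v_+$ or $v_-$. A circle is \emph{essential} if it winds
around the axis, and \emph{trivial} otherwise. The $k$-grading of a generator is
the number of essential circles labeled $v_+$ minus the number labeled $v_-$. The
generators with $k\leq i$ span a subcomplex $\filt_i$ \cite{Ro}. The cycle $\psi$
is the oriented resolution with all labels $v_-$. It lies in homological degree
$0$.

A braid is \emph{$\sigma_1$-positive} if it has a word containing $\sigma_1$ but
not $\sigma_1^{-1}$, and \emph{$\sigma_1$-negative} if its inverse is
$\sigma_1$-positive. Let $B'\subset B_n$ be the subgroup generated by
$\sigma_2,\dots,\sigma_{n-1}$. A braid is \emph{right-veering} if it sends no arc
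from the boundary of the punctured disk strictly to the left of itself. We use
the following standard facts.

\begin{enumerate}
\item[(B1)] Every braid is exactly one of the following: $\sigma_1$-positive,
$\sigma_1$-negative, or an element of $B'$ \cite{De,FGRRW}.
\item[(B2)] A braid fails to be right-veering if and only if it has a
$\sigma_1$-negative conjugate \cite{FGRRW,BG}.
\item[(B3)] The function $\omega$ is a conjugacy invariant satisfying
$\omega(\beta^m)=m\,\omega(\beta)$ and $\omega(\Delta^2\beta)=\omega(\beta)+1$.
Its values on $B_n$ are rational, with denominator at most $n$. If
$\omega(\beta)>0$, then $\beta$ is $\sigma_1$-positive \cite{Ma}.
\end{enumerate}
In particular $\omega$ vanishes on $B'$, braids with $\omega>0$ are
right-veering, and braids with $\omega<0$ are not.

Let $A$ be the zigzag algebra of the path with vertices $1,\dots,n-1$. It has a
basis consisting of idempotents $e_i$ in degree $0$, arrows
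$(i|j)\in e_iAe_j$ for $|i-j|=1$ in degree $1$, and loops $X_i\in e_iAe_i$ in
degree $2$. We have $(i|j)(j|i)=X_i$, and all other products of basis elements of
positive degree vanish. The functional $\tr$ which is $1$ on each $X_i$ and $0$
on the other basis elements makes $A$ a symmetric algebra.

Modules are finite-dimensional and graded, and maps preserve degree unless we say
otherwise. The shift $\sh d$ raises internal degrees by $d$, and $[-1]$ raises
homological degrees by $1$. Put $P_i=Ae_i$ and $U_i=Ae_i\otimes e_iA$. Let
$\mu_i\colon U_i\to A$ be multiplication, and define
$\delta_i\colon A\to U_i\sh{-2}$ by
\[ \delta_i(1)=X_i\otimes e_i+e_i\otimes X_i+\sum_{|j-i|=1}(j|i)\otimes(i|j). \]
With $A$ in homological degree $0$, set
\[ M(\sigma_i)=\bigl(A\xrightarrow{\delta_i}U_i\sh{-2}\bigr),\qquad
   M(\sigma_i^{-1})=\bigl(U_i\xrightarrow{\mu_i}A\bigr). \]
For a word $\beta$, let $M(\beta)$ be the tensor product over $A$ of the
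complexes of its letters. Up to homotopy equivalence of complexes of bimodules,
$M(\beta)$ depends only on the braid \cite[\S2]{KS}; see \cite{HK} for this
grading. We write $M(\beta)P$ for $M(\beta)\otimes_AP$.

Finally, recall that for a self-injective algebra the quotient of the bounded
derived category by the perfect complexes is the \emph{stable category}, that is,
modules modulo maps which factor through projectives \cite{R1}. For modules
$Y,Y'$ and $s>0$, passing to this quotient does not change $\Hom(Y,Y'[s])$. We
will apply this to bimodules over a zigzag algebra.

\section{An algebraic criterion for $\kappa>2$}\label{sec:criterion}

The complex $M(\beta)$ has one summand $A$, in homological degree $0$. Its other
summands are shifts of the projective bimodules
$U_{i_1}\otimes_A\cdots\otimes_AU_{i_s}$, one for each nonempty subword. For a
chain map $f\colon M(\beta)\to M(\beta')$, the component $A\to A$ is a central
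element of degree $0$, so it is a scalar $\lambda(f)\in\F$. Since $A$ is not a
projective bimodule, any degree $0$ endomorphism of $A$ which factors through a
projective is zero. Therefore $\lambda$ is multiplicative under composition and
vanishes on null-homotopic maps. In particular $\lambda=1$ on homotopy
equivalences. It is also multiplicative under tensor product.

\begin{Def}
A \emph{counit} for $\beta$ is a chain map $\theta\colon M(\beta)\to A$ with
$\lambda(\theta)=1$.
\end{Def}

The existence of a counit depends only on the braid. A positive word $\alpha$ has
exactly one counit, the projection $\eps_\alpha\colon M(\alpha)\to A$. Using
$\eps_{\sigma_i}$, we see that inserting a positive letter into a word preserves
the existence of a counit.

\begin{Prop}\label{prop:counit}
A braid $\beta$ has a counit if and only if $\kappa(\beta)>2$.
\end{Prop}

\begin{proof}
We first describe $\filt_{2-n}$; compare \cite{AGW}. Consider a resolution which
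differs from the oriented one at $s\geq1$ crossings, with indices $i_1,\dots,i_s$
in cyclic order. If two cyclically consecutive indices differ by at least $2$,
there are at most $n-4$ essential circles, and the resolution contributes nothing
to $\filt_{2-n}$. Otherwise there are $n-2$ essential circles, and one trivial
circle for each pair of equal consecutive indices. In $\filt_{2-n}$ the essential
circles must all be labeled $v_-$. Identify the labels $v_+,v_-$ on a trivial
circle with $e_i,X_i$. In both cases the resolution then contributes
\[ e_{i_1}Ae_{i_2}\otimes e_{i_2}Ae_{i_3}\otimes\cdots\otimes e_{i_s}Ae_{i_1}
   =N/[A,N],\qquad N=U_{i_1}\otimes_A\cdots\otimes_AU_{i_s}. \]

The edge maps between such resolutions are induced by $\mu_j$ and $\delta_j$. To
see this, suppose that an index $j$ is inserted or removed between $i$ and $l$,
and that both spaces are nonzero. There are three cases.
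\begin{itemize}
\item If $i=j=l$, we get the usual split and merge maps for trivial circles.
\item If $j$ equals exactly one of $i,l$, insertion splits a trivial $v_-$ off an
essential $v_-$, and removal merges a trivial circle into an essential $v_-$.
\item If $i=l\neq j$, the same two maps occur with their roles exchanged.
\end{itemize}
In each case the formula agrees with $\delta_j$ or $\mu_j$. Finally, an edge into
the oriented resolution splits one trivial circle into two essential ones. The
coefficient of $\psi$ in its image is given by $\tr\circ\mu_j$.

Write $M^0(\beta)=A\oplus N^0$, and write the differential out of $M^{-1}(\beta)$
as $(\mu,d')$. Now $\kappa(\beta)>2$ if and only if some functional on the degree
$0$ part of $\filt_{2-n}$ is $1$ on $\psi$ and vanishes on boundaries. We may
take it to be supported in the quantum grading of $\psi$, so that it vanishes on
the other generators of the oriented resolution. By the description above, such a
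functional exists exactly when there is a functional $\phi$ on $N^0/[A,N^0]$ with
\[ \tr\circ\mu+\phi\circ d'=0. \]
Since $A$ is symmetric, composition with $\tr$ identifies ungraded bimodule maps
$N\to A$ with functionals on $N/[A,N]$, for every bimodule $N$. So $\phi$ exists
if and only if $\mu+\theta'd'=0$ for some bimodule map $\theta'\colon N^0\to A$.
We may replace $\theta'$ by its degree $0$ part. The equation then says that
$(\mathrm{id},\theta')$ is a counit.
\end{proof}

\section{Twisting and properties of $\kappa$}\label{sec:twist}

Theorem \ref{thm:twist} is clear for $n=2$, where it concerns positive braids.
Until Section \ref{sub:conseq} we assume $n\geq3$, and we put
\[ r=n-2,\qquad e=e_2+\cdots+e_{n-1},\qquad A'=eAe. \]
Thus $A'$ is the zigzag algebra on the $r$ vertices $2,\dots,n-1$. Let
\[ J_j=\sigma_j\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_j,\qquad J=J_1,\qquad
   D=J_2J_3\cdots J_{n-1}. \]
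Then $J$ commutes with $B'$, the braid $D$ is the full twist of $B'$, and
$\Delta^2=JD$.

\subsection{Removing a vertex}

The next lemma handles all of $B'$ at once.

\begin{Lem}\label{lem:lift}
Let $\alpha$ be a positive word. Suppose that
$e\eps_\alpha e\colon eM(\alpha)e\to A'$ is zero in the derived category of
$A'$-bimodules. Then $\alpha w$ has a counit for every $w\in B'$.
\end{Lem}

\begin{proof}
It suffices to find a chain map $M(\alpha)\to M(w^{-1})$ with $\lambda=1$, since
we can then tensor with $M(w)$. Write $w^{-1}$ in the generators of $B'$, and let
$v$ be the result of deleting the negative letters. The inclusions
$A\to M(\sigma_i^{-1})$ give a map $M(v)\to M(w^{-1})$ with $\lambda=1$. So it is
enough to lift $\eps_\alpha$ through $\eps_v$ up to homotopy.

Let $N=\ker\eps_v$. The obstruction to lifting is the homotopy class of the
composite
\[ g\colon M(\alpha)\xrightarrow{\eps_\alpha}A\longrightarrow N[1]. \]
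The terms of $N$ are sums of shifts of $Ae_i\otimes e_jA$ with $i,j\geq2$. For
such $i,j$ and any bimodule $Y$, the restriction map
\[ \Hom(Y,Ae_i\otimes e_jA)\longrightarrow\Hom(eYe,A'e_i\otimes e_jA') \]
is bijective in every internal degree, because $\tr\otimes\tr$ identifies both
sides with the dual of $e_iYe_j$. Hence $g$ is null-homotopic if and only if
$ege$ is. The map $ege$ is zero in the derived category by hypothesis. Its target
is a bounded complex of injective $A'$-bimodules, so it is null-homotopic.
\end{proof}

\begin{Lem}\label{lem:shift}
In the derived category of $(A,A')$-bimodules, for $k\geq0$,
\[ M(J^k)e\cong Ae[-2k]\sh{-2k},\qquad M(D^k)e\cong Ae[-2rk]\sh{-(2r+2)k}. \]
In the stable category of $A'$-bimodules, $A'[2r]\sh{2r}\cong A'\sh{-2}$.
\end{Lem}

\begin{proof}
From the definitions, $M(\sigma_i)P_i\simeq P_i[-1]\sh{-2}$, and
$M(\sigma_j)P_i=P_i$ for $|i-j|\geq2$. For $|i-j|=1$ we have
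$M(\sigma_j)P_i=M(\sigma_i^{-1})P_j[-1]\sh{-1}$, and so
\begin{equation}\label{eq:move}
M(\sigma_i\sigma_j)P_i\simeq P_j[-1]\sh{-1}.
\end{equation}
Two applications of \eqref{eq:move} give $M(J_j)P_i\simeq P_i[-2]\sh{-2}$ for
$j<i$. As $J_{n-1}=\sigma_{n-1}^2$, it follows that
$M(D)P_{n-1}\simeq P_{n-1}[-2r]\sh{-2r-2}$. The same formula holds for every
$P_i$ with $i\geq2$, by \eqref{eq:move} and the centrality of $D$ in $B'$.

Thus each of $M(J^k)e$ and $M(D^k)e$ has cohomology in a single degree. Call this
bimodule $Y$. After the stated shift, $Ye_i\cong P_i$ for all $i\geq2$. A basis
element $c\in e_iA'e_j$ acts on the right of $Y$ by a map $P_i\to P_j$ of degree
$\deg c$. This map is nonzero, because braids act by equivalences. Over $\F$ the
only such map is right multiplication by $c$. So $Y$ is the stated shift of $Ae$.

For the last claim, $eM(D)e$ consists of $A'$ and projective $A'$-bimodules. It
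is therefore stably isomorphic to $A'$, as well as to $A'[-2r]\sh{-2r-2}$.
\end{proof}

\subsection{The main estimate}

\begin{Prop}\label{prop:family}
For every $w\in B'$, the braid $\sigma_1J^rw$ has a counit.
\end{Prop}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:lift} for $\alpha=\sigma_1J^r$. The
space $eU_1e$ is spanned by $(2|1)\otimes(1|2)=\delta_1(e_2)$. So $eM(\sigma_1)e$
is quasi-isomorphic to the ideal $I\subset A'$ spanned by all basis elements
other than $e_2$, and $e\eps_{\sigma_1}e$ becomes the inclusion
$\iota\colon I\to A'$.

Factor $\eps_\alpha$ as $M(\sigma_1)\otimes_AM(J^r)\to M(J^r)\to A$. By Lemma
\ref{lem:shift}, $e\eps_\alpha e$ is a shift of a composite
\[ I\xrightarrow{\ \iota\ }A'\xrightarrow{\ \zeta\ }A'[2r]\sh{2r}. \]
Since $2r>0$, it suffices to show that $\zeta\iota=0$ in the stable category.
There the target is $A'\sh{-2}$, by Lemma \ref{lem:shift}. So $\zeta$ is
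represented by multiplication by an element of degree $2$, that is, by a linear
combination of $X_2,\dots,X_{n-1}$.

The maps $\mu_i\delta_i$, formed over $A'$, factor through projectives. They are
multiplication by $X_{i-1}+X_{i+1}$, where terms with index outside
$\{2,\dots,n-1\}$ are omitted. Hence each $X_i$ is stably equal to $0$ or to
$X_2$. Since $X_2I=0$, we conclude that $\zeta\iota=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Suppose that $\omega(\beta)>r$. By (B3), $\beta=\Delta^{2r}\gamma$, where the
word $\gamma$ contains $\sigma_1$ but not $\sigma_1^{-1}$. Delete all but one
occurrence of $\sigma_1$ from $\gamma$. This leaves a braid
$\beta_0=\Delta^{2r}w_0\sigma_1w_1$ with $w_0,w_1\in B'$. It is conjugate to
$\sigma_1J^r(D^rw_1w_0)$. Propositions \ref{prop:family} and \ref{prop:counit},
together with the conjugacy invariance of $\kappa$, show that $\beta_0$ has a
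counit. Restoring the positive letters, we find that $\beta$ has one too. Thus
$\kappa(\beta)>2$.
\end{proof}

\subsection{Examples}

We now prove Proposition \ref{prop:sharp}. Internal shifts are omitted from the
notation. By Lemma \ref{lem:shift}, $e\eps_Je$ defines a class
$\xi\in\HH^2(A')$. Factoring $\eps_{J^{k+1}}$ through $M(J^k)$ shows inductively
that $e\eps_{J^k}e$ is the power $\xi^k$.

\begin{Lem}\label{lem:xi}
The class $\xi$ is nonzero.
\end{Lem}

\begin{proof}
Put $i=n-1$ and $j=n-2$. Let $\Lambda=\F[X]/(X^2)$ act on the right of $P_i$ and
$P_j$ by $X_i$ and $X_j$. As in Lemma \ref{lem:shift}, \eqref{eq:move} holds in
the derived category of $(A,\Lambda)$-bimodules. So $\eps_{\sigma_i\sigma_j}$ and
$\eps_{\sigma_j\sigma_i}$ give classes $\eta\in\Ext^1(P_j,P_i)$ and
$\eta'\in\Ext^1(P_i,P_j)$ in that category.

We claim that $\eta\neq0$. Tensoring with $M(\sigma_i^{-1})$ turns $\eta$ into
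the composite
\[ M(\sigma_j)P_i\longrightarrow P_i\longrightarrow
   \Cone(P_i\otimes\Lambda\to P_i). \]
If this were zero, the first arrow would lift to $P_i\otimes\Lambda$. That
bimodule is injective, so the lift would be given by a degree $0$ bimodule map
$P_i\to P_i\otimes\Lambda$. The only such map is zero. But the first arrow is
nonzero even as a map of complexes of left modules, since the identity of $P_i$
does not factor through $P_j$. This proves the claim. In the same way
$\eta'\neq0$.

For bimodules $P,P'$ which are projective over $A$, we have
$\Ext^*(P,P')=\HH^*(\Lambda,\Hom_A(P,P'))$, and composition is the cup product.
Thus each of $\eta,\eta'$ is the derivation sending $X$ to an arrow. Their
product is the cocycle $(X,X)\mapsto X$ in $\HH^2(\Lambda,\Lambda)$. This is not
a coboundary, because $Xg(X)+g(X)X=0$ for every $1$-cochain $g$. Finally,
$e_iU_l=0=U_le_i$ for $l\leq n-3$, so
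$e_iM(J)e_i=e_iM(\sigma_j\sigma_i^2\sigma_j)e_i$. Hence this nonzero class is
$e_i\xi e_i$.
\end{proof}

\begin{Lem}\label{lem:powers}
We have $\xi^k\neq0$ for $1\leq k<r$. If $r$ is odd, then also $\xi^r\neq0$.
\end{Lem}

\begin{proof}
The case $r=1$ is Lemma \ref{lem:xi}, so let $r\geq2$. The ring $\HH^*(A')$ is
known \cite{ErH,EL}, and we recall the part we need. Let $C$ be the path algebra
of an oriented $r$-cycle modulo paths of length $r+1$. The Brauer tree algebras
$A'$ and $C$ are derived equivalent \cite[Theorem 4.2]{R1}, so their Hochschild
cohomology rings are isomorphic \cite{R2}.

Let $t\in C$ be the sum of the arrows, and let $\rho$ be the rotation of the
cycle for which $ta=\rho(a)t$. The second bimodule syzygy of $C$ is $C$ twisted
by $\rho$ \cite{ErH}. So for $k\geq1$, the group $\HH^{2k}(C)$ consists of the
elements $z$ with $za=\rho^k(a)z$ for all $a$, modulo those coming from maps
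which factor through a projective. For $k=1$ the only nonzero such element is
$t$. Hence $\xi$ corresponds to $t$, and $\xi^k$ corresponds to $t^k$.

A map which factors through a projective is given by a sum over dual bases of
$C$. Dual paths have total length $r$, so the resulting element is a combination
of paths of length $r$. This shows that $t^k$ is a nonzero class for $k<r$. For
$k=r$ the twist is trivial, and the elements to be factored out are spanned by
$\sum_b bfb^*$, where $f$ is a vertex idempotent and $b$ runs over the path
basis. Each of these is a sum of $r+1$ cycles, while $t^r$ is a sum of $r$
cycles. If $r$ is odd, the sum of the coefficients vanishes on the former and not
on $t^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take any $k$ covered by Lemma \ref{lem:powers}, and let
$\beta=J^kD^{-2}=\Delta^{2k}D^{-k-2}$. Then $\omega(\beta)=k>0$, so $\beta$ is
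right-veering. A counit for $\beta$ would give a map $f\colon M(J^k)\to M(D^2)$
with $\lambda(f)=1$. By uniqueness of the counit of a positive word,
$\eps_{D^2}f=\eps_{J^k}$. Then $\xi^k\colon A'[-2k]\to A'$ would factor through
$eM(D^2)e\cong A'[-4r]$. Since $2k<4r$, there are no nonzero maps
$A'[-2k]\to A'[-4r]$. This contradicts $\xi^k\neq0$, so $\kappa(\beta)=2$.
\end{proof}

\begin{Rem*}
The exponent in Theorem \ref{thm:rv} must grow with $n$. The braid $JD^{-2}$ is
right-veering. For $1\leq k\leq n-3$ its $k$th power has $\kappa=2$, because
inserting positive letters into that power gives $J^kD^{-2}$.
\end{Rem*}

\subsection{Consequences}\label{sub:conseq}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
If $\beta$ is not right-veering, then by (B2) neither is any positive power of
$\beta$. So $\kappa(\beta^m)=2$ for all $m\geq1$, by \cite[\S4]{HS}.

Suppose that $\beta$ is right-veering, so that $\omega(\beta)\geq0$. We use
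induction on $n$, starting from the trivial $1$-braid, for which $\kappa=\infty$.
If $\omega(\beta)>0$, then $\omega(\beta^m)\geq m/n>n-2$ by (B3), and Theorem
\ref{thm:twist} applies.

If $\omega(\beta)=0$, consider the piece of the Nielsen--Thurston decomposition
adjacent to the boundary of the disk. It is not pseudo-Anosov, since in that case
right-veering forces a positive twist coefficient \cite[\S3]{HKM}. So it is
periodic with no boundary twisting, and $\beta$ can be taken to be the identity
on it. Thus $\beta$ is conjugate to a split union
$\beta_1\sqcup\cdots\sqcup\beta_s$ of braids with $n_i<n$ strands. Each $\beta_i$
is right-veering by (B2). By induction there are functionals $\phi_i$ on
$\filt_{2-n_i}(\beta_i^m)$ which vanish on boundaries and are $1$ on $\psi$. The
complex $\filt_{2-n}$ of the split union of the $\beta_i^m$ is a subcomplex of
$\bigotimes_i\filt_{2-n_i}(\beta_i^m)$. The restriction of $\bigotimes_i\phi_i$
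shows that $\psi$ is not a boundary there. Hence $\kappa(\beta^m)>2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fdtc}]
If $j>\omega(\beta)$, then $\Delta^{-2j}\beta$ is not right-veering and has
$\kappa=2$. If $j<\omega(\beta)-(n-2)$, it has $\kappa>2$ by Theorem
\ref{thm:twist}. So $\nu(\beta)$ exists, $\nu(\beta)\leq\omega(\beta)$, and
$\nu(\beta)+1\geq\omega(\beta)-(n-2)$.

Applying this to $\beta^m$ places $\omega(\beta)$ in the interval of length
$(n-1)/m$ starting at $\nu(\beta^m)/m$. Distinct fractions with denominators at
most $n$ differ by at least $1/n^2$. So for $m=n^3$ the interval contains only
one of them.
\end{proof}

\section{Reduced homology and transverse invariants}\label{sec:reduced}

Let $p$ be a basepoint on a closed braid diagram. The chain map $x_p$ changes a
label $v_+$ on the circle through $p$ to $v_-$, and kills generators labeled
$v_-$ there. The reduced quotient complex $\coker x_p$ has a basis consisting of
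the generators labeled $v_+$ at $p$, and it is filtered by their $k$-gradings.
Let $\upsi$ be the oriented resolution with $v_+$ at $p$ and $v_-$ elsewhere.
Following \cite[\S5]{HS}, $\uk_p$ is $n$ plus the lowest filtration level in
which $\upsi$ is a boundary. Since $k(\upsi)=2-n$, we have $\uk_p\geq2$.

We take $p$ on the innermost strand. Cutting the diagram along the ray through
$p$ gives a word $\beta$, and we write $\uk(\beta)=\uk_p$. This depends only on
the element $\beta\in B_n$. Indeed, the maps for braidlike Reidemeister moves
away from $p$, in both directions, are filtered and preserve $\psi$
\cite[\S3]{HS}. They commute with $x_p$, which induces an isomorphism
$\coker x_p\to\ker x_p$ taking $\upsi$ to $\psi$. So they also preserve $\upsi$.

\begin{proof}[Proof of Theorem \ref{thm:dehornoy}]
Suppose that the word $\beta$ contains $\sigma_1^{-1}$ but not $\sigma_1$. Change
the oriented resolution at one letter $\sigma_1^{-1}$. The first two strands then
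form a trivial circle through $p$. Let $y$ be the generator with $v_+$ on this
circle and $v_-$ on the other $n-2$ circles, so that $k(y)=2-n$. In the quotient
complex, the edge at the chosen crossing sends $y$ to $\upsi$. The other edges
come from letters $\sigma_j$ with $j\geq2$. For $j=2$ the edge is a merge which
leaves $v_-$ at $p$, and for $j\geq3$ it merges two circles labeled $v_-$. Both
give zero. Thus $dy=\upsi$ and $\uk(\beta)=2$.

If $\beta$ is not $\sigma_1$-negative, then by (B1) it has a word without
$\sigma_1^{-1}$. A generator whose differential contains $\upsi$ lies in a
resolution which differs from the oriented one at a single letter
$\sigma_j^{-1}$, and here $j\geq2$. This resolution has $n-2$ essential circles,
one of which passes through $p$ and is labeled $v_+$. So the generator has
$k\geq4-n$, and $\uk(\beta)\geq4$.
\end{proof}

To prove Theorem \ref{thm:effective} we use two facts about the transverse
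invariant $\hat\theta$ in knot Floer homology.

\begin{Thm*}[{\cite[Theorem 1.4]{BVV}; see also \cite{P2}}]
If $T$ has a braid representative which is not right-veering, then
$\hat\theta(T)=0$.
\end{Thm*}

\begin{Thm*}[{\cite[\S3.2]{CN}}]
Each of $m(10_{145})$, $m(10_{161})$ and $12n_{591}$ has a transverse
representative with $\hat\theta\neq0$ and non-maximal self-linking number. For
every $j\geq1$ there is a transverse knot with $\hat\theta\neq0$ and $sl=2j+1$
which is smoothly isotopic to one with $sl=4j+1$.
\end{Thm*}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
Both minima are transverse invariants by construction. By Theorem \ref{thm:rv}
and the first paragraph of its proof, $\ok(\beta)=2$ if and only if $\beta$ is
not right-veering. By Theorem \ref{thm:dehornoy} and (B2), this happens if and
only if some conjugate of $\beta$ has $\uk=2$. This proves the first assertion.

Let $T$ be one of the knots above with $\hat\theta(T)\neq0$. Every braid
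representing $T$ is right-veering, so $\ok_{\min}(T)\geq4$ and
$\uk_{\min}(T)\geq4$. Choose a braid of the same smooth type with larger
self-linking number, and stabilize it negatively at the innermost strand until
its closure $T'$ has $sl(T')=sl(T)$. The resulting braid is $\sigma_1$-negative,
so $\ok_{\min}(T')=\uk_{\min}(T')=2$. The self-linking numbers in these examples
are unbounded, so by Bennequin's inequality infinitely many knot types occur.
\end{proof}

\begin{Ex*}
Etnyre and Honda \cite{EtH} found two transverse cables $K_1,K_2$ of the trefoil
with the same smooth type and $sl=3$. The knot $K_1$ is a stabilization, and
$\hat\theta(K_2)\neq0$ \cite{NOT}. Plamenevskaya observed that $[\psi]$ vanishes
for both, that they are related by negative flypes, and that their branched
double covers are contactomorphic \cite[\S3]{P2}. The filtered refinements of
$\psi$ due to Lipshitz, Ng and Sarkar are unchanged by negative flypes
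\cite{LNS}, so they also agree on this pair. On the other hand,
\[ \uk_{\min}(K_1)=2\qquad\text{and}\qquad 4\leq\uk_{\min}(K_2)<\infty. \]
The finiteness holds because $\uk_p$ is finite whenever $[\psi]=0$
\cite[\S5]{HS}. So the transverse element is a boundary for both knots, and the
filtration level at which it first becomes one tells them apart.
\end{Ex*}

\end{document}
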